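\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\n}{\nabla}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\im}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Curvature asymptotics of direct image bundles]
{A short proof of the curvature asymptotics of direct image bundles
for high powers of a relatively ample line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a relatively ample line bundle on a family $\pi:\cX\to M$ of compact
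complex $n$-folds. Wan and Zhang found the coefficients of $k^{n+1}$, $k^n$ and
$k^{n-1}$ in the first Chern form of the $L^2$-metric on
$\pi_*(L^k\otimes K_{\cX/M})$. We give a short proof of their formula, with
remainder $O(k^{n-2})$. The resolvent term in Berndtsson's curvature formula is
evaluated by differentiating the equation that defines it, using one commutation
rule and one energy estimate. We also recover the comparison with the Quillen
metric and the bound for the second variation of analytic torsion.
\end{abstract}
\maketitle

\section{Introduction}

Consider a proper holomorphic submersion $\pi:\cX\to M$ with $n$-dimensional
fibers $\cX_y$, and a Hermitian line bundle $(L,e^{-\phi})$ on $\cX$ whose
curvature form $\omega=\im\p\db\phi$ is positive on every fiber. For $k\ge1$ the
direct image
$$E^k=\pi_*(L^k\otimes K_{\cX/M})$$
is a holomorphic vector bundle. Its fiber $E^k_y$ consists of the holomorphic
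$L^k$-valued $n$-forms on $\cX_y$, and carries the $L^2$-metric
\begin{equation*}
\|u\|_k^2=\int_{\cX_y}(\im)^{n^2}u\wedge\bar u\,e^{-k\phi}.
\end{equation*}

Fix $y\in M$ and $\zeta\in T_yM$. Write $X=\cX_y$ and $dV=\omega^n/n!$, and let
$\Theta_k=\Theta^{E^k}(\zeta,\bar\zeta)$ be the Chern curvature in the direction
$\zeta$. By the work of Berndtsson \cite{B1,B3},
\begin{equation}\label{curv}
\langle\Theta_ku,u\rangle=k\int_Xc\,|u|^2\,dV
+k\langle(k+\Delta')^{-1}i_\mu u,i_\mu u\rangle .
\end{equation}
Here $c=-\im\,c(\phi)(\zeta,\bar\zeta)$ is the geodesic curvature and $\mu$ is
the Kodaira--Spencer form of $\zeta$. Subsection~\ref{sub:B} explains these
objects and the remaining notation.

The two leading terms of $\tr\Theta_k$ as $k\to\infty$ were found by Berndtsson
\cite{B2} for product families, and by Ma and Zhang \cite{MZ1,MZ2} in general.
The third term is the main result of Wan and Zhang \cite{WZ}. Our purpose is to
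give a simple proof of it.

\begin{thm}[{\cite[Theorem 1.1]{WZ}}]\label{main}
As $k\to\infty$,
\begin{equation}\label{exp}
\begin{split}
&-\im\,c_1(E^k,\|\bullet\|_k)(\zeta,\bar\zeta)\\
&=\frac{k^{n+1}}{(2\pi)^{n+1}}\int_Xc\,dV
+\frac{k^n}{(2\pi)^{n+1}}\int_X\Big(\frac12|\mu|^2-\frac\rho2\,c\Big)dV\\
&\quad+\frac{k^{n-1}}{(2\pi)^{n+1}}\int_X\Big(c\Big(-\frac16\Delta\rho
+\frac1{24}\big(|R|^2-4|Ric|^2+3\rho^2\big)\Big)-\frac\rho4|\mu|^2\Big)dV\\
&\quad+\frac{k^{n-1}}{(2\pi)^{n+1}}\Big(\frac1{12}\|\mu\|^2_{Ric}
+\frac1{12}\|\n'\mu\|^2-\frac14\|\db^*\mu\|^2\Big)+O(k^{n-2}).
\end{split}
\end{equation}
\end{thm}

The remainder is stated in \cite{WZ} as $o(k^{n-1})$, and the improvement to
$O(k^{n-2})$ is noted in \cite[Remark 3.7]{WZ}. Our argument gives the sharper
form directly.

Theorem~\ref{main} has a companion for the Quillen metric $\|\bullet\|_Q$ on
$\lambda=(\det E^k)^{-1}$, and a consequence for the analytic torsion
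$\tau_k(\db)$. We include their proofs for completeness. Neither is used in
proving Theorem~\ref{main}.

\begin{thm}[{\cite[Theorem 1.2]{WZ}}]\label{quillen}
The quantity $\im\,c_1(\lambda,\|\bullet\|_Q)(\zeta,\bar\zeta)$ is also given by
the right-hand side of \eqref{exp}.
\end{thm}

\begin{cor}\label{torsion}
As $k\to\infty$, $\big(\p\db\log\tau_k(\db)^2\big)(\zeta,\bar\zeta)=O(k^{n-2})$.
\end{cor}

\begin{rem}
One can also argue in the opposite direction. Theorem~\ref{main} follows from
Theorem~\ref{quillen} and Finski's expansion of the analytic torsion \cite{F},
which refines that of Bismut and Vasserot \cite{BV}. That route depends on the
curvature theorem of Bismut, Gillet and Soul\'e \cite{BGS} and on heat kernel
expansions that are uniform for small and large time.
\end{rem}

Let us describe the method. Like \cite{WZ}, we start from \eqref{curv} and from
the diagonal expansion of the Bergman kernel, so the problem is to evaluate the
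resolvent term. In \cite{WZ} the resolvent is written as a sum of seven
operators. The moments $\langle(k-\Delta')^ji_\mu u,i_\mu u\rangle$ are then
computed for $j=1,2,3,4$, and cancellations between them control the sum. We need
neither the decomposition nor the moments. We put
$\psi=(k+\Delta')^{-1}i_\mu u$ and differentiate its defining equation with the
covariant Cauchy--Riemann operator $D$. Each derivative shifts the equation by
$k$:
\begin{equation}\label{idea}
\big((p+2)k+D^*D\big)D^p\psi=D^p\mu\otimes u+O(k^{-1})\|u\|.
\end{equation}
Since $u$ is holomorphic, the term $D^*D$ is of lower order when \eqref{idea} is
paired with a fixed tensor times $u$. In such pairings we may therefore replace
$\psi$ by $\mu\otimes u/2k$ and $D\psi$ by $D\mu\otimes u/3k$, with errors
$O(k^{-2})$. Substituting these two values back into the equation for $\psi$
gives the required coefficient.

The operator $D$ is classical; see Engli\v s--Peetre \cite{EP} and
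Peetre--Zhang \cite{PZ}. The shift by $k$ is the familiar ladder relation between
Landau levels. The closest precedent in the present problem is \cite{WZ2}. There
Wan and Zhang treat Riemann surfaces of constant curvature, where the ladder
relations have constant coefficients, and use them to build an explicit
approximate inverse of $k+\Delta'$. What we add is to apply the ladder to the
unknown $\psi$. The curvature terms arising from the commutations then only have
to be bounded, so the argument works for any metric in any dimension.

Section~\ref{sec:pre} fixes conventions and states the results we quote.
Theorem~\ref{main} is proved in Subsection~\ref{sub:L2}, and the last two
subsections treat Theorem~\ref{quillen} and Corollary~\ref{torsion}.

\section{Preliminaries}\label{sec:pre}

\subsection{Berndtsson's formula for the $L^2$-curvature}\label{sub:B}

By Kodaira vanishing, the formation of $E^k$ commutes with base change. We may
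thus assume that $M$ is a disc with coordinate $z$, that $y=0$ and that
$\zeta=\p/\p z$. Take local coordinates $(z,v^1,\dots,v^n)$ on $\cX$, denote
derivatives of $\phi$ by subscripts, and let $(\phi^{\bar ji})$ be the inverse of
$(\phi_{i\bar j})$. Write $T=T^{1,0}X$. The expressions
\begin{equation}\label{cmu}
c=\phi_{z\bar z}-\phi_{z\bar j}\phi^{\bar ji}\phi_{i\bar z},\qquad
\mu=\mu^i_{\bar j}\,d\bar v^j\otimes\frac{\p}{\p v^i},\quad
\mu^i_{\bar j}=-\p_{\bar j}\big(\phi_{z\bar l}\phi^{\bar li}\big)
\end{equation}
define a function and a $T$-valued $(0,1)$-form globally on $X$; see \cite{B3}.

All bundles on $X$ carry the metrics induced by $\omega$ and $\phi$, and $\n$
denotes their Chern connections. We write $(\cdot,\cdot)$ and $|\cdot|$ for
pointwise products and norms, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for
those of $L^2(dV)$. In particular $|u|^2$ includes the weight $e^{-k\phi}$, and
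$\|u\|=\|u\|_k$. Tensor formulas are written at the center of K\"ahler normal
coordinates on $X$. There $\phi_{i\bar j}=\delta_{ij}$, repeated indices are
summed, and the squared norm of a tensor is the sum of the squared moduli of its
components. The curvature conventions are
$$[\n_l,\n_{\bar m}]\xi^j=R_{i\bar jl\bar m}\xi^i,\qquad
Ric=(R_{i\bar j})=(R_{i\bar jl\bar l}),\qquad \rho=R_{i\bar i},\qquad
\Delta=\p_i\p_{\bar i}.$$
We also set
$$\n'\mu=(\n_l\mu^i_{\bar j}),\qquad
\|\mu\|^2_{Ric}=\int_XR_{i\bar l}\,\mu^i_{\bar j}\,\overline{\mu^l_{\bar j}}\,dV .$$
The last quantity may be negative. By \eqref{cmu}, the form $\mu$ is locally
$\db$-exact, and $\mu^i_{\bar j}=-\phi_{z\bar i\bar j}$ at the center of normal
coordinates. Hence
\begin{equation}\label{sym}
\db\mu=0,\qquad \mu^i_{\bar j}=\mu^j_{\bar i}.
\end{equation}

Let $\Delta'$ and $\Delta''$ be the Laplacians of the $(1,0)$- and $(0,1)$-parts
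of the Chern connection, acting on bundle-valued forms on $(X,\omega)$. For
$u\in E^k_y$ put $i_\mu u=\mu^i_{\bar j}\,d\bar v^j\wedge i_{\p/\p v^i}u$, an
$L^k$-valued $(n-1,1)$-form.

\begin{thm}[{\cite[Theorem 1.2]{B3}}]\label{bern}
For every $u\in E^1_y$,
$$\langle\Theta_1u,u\rangle=\int_Xc\,|u|^2\,dV
+\langle(1+\Delta')^{-1}i_\mu u,i_\mu u\rangle .$$
\end{thm}

In \cite{B3} the total space is K\"ahler and $\omega\ge0$. This is no
restriction: adding $C|z|^2$ to $\phi$, with $C$ large, makes $\omega$ positive
near $X$ and adds $C\|u\|^2$ to both sides. Replacing $(L,\phi)$ by $(L^k,k\phi)$
multiplies $c$ and the fiber metric by $k$. The Laplacian is then divided by $k$,
while $\mu$ and the $L^2$-norm of forms of degree $n$ are unaffected by the
scaling. This gives \eqref{curv}.

\subsection{The Bergman kernel}

The following expansion goes back to Tian, Catlin and Zelditch. Its coefficients
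are due to Lu \cite{Lu} and, with a twisting bundle, to Wang
\cite[Theorem 4.2]{W}; see also \cite[Theorem 0.1]{MM}.

\begin{thm}
Let $G$ be a Hermitian holomorphic line bundle on $X$ with curvature
$\theta=(\theta_{i\bar j})$, and put $t=\theta_{i\bar i}$. If $\{u_j\}$ is an
orthonormal basis of $H^0(X,L^k\otimes G)$, then uniformly on $X$
\begin{equation}\label{berg}
\sum_j|u_j|^2=(2\pi)^{-n}\big(k^n+A_1k^{n-1}+A_2k^{n-2}+O(k^{n-3})\big),
\end{equation}
where $A_1=\frac12\rho+t$ and
$$A_2=\tfrac13\Delta\rho+\tfrac1{24}\big(|R|^2-4|Ric|^2+3\rho^2\big)
+\tfrac12\big(\Delta t+\rho t+t^2-|\theta|^2-(\theta,Ric)\big).$$
\end{thm}

We use it for $G=K_X$, where $\theta=-Ric$ and therefore
\begin{equation}\label{A}
A_1=-\tfrac12\rho,\qquad
A_2=-\tfrac16\Delta\rho+\tfrac1{24}\big(|R|^2-4|Ric|^2+3\rho^2\big).
\end{equation}

\subsection{Analytic torsion and the Quillen metric}

This subsection is not needed for Theorem~\ref{main}. Let $\Delta''_q$ be the
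fiberwise Laplacian on $(0,q)$-forms with values in $L^k\otimes K_{\cX/M}$. The
analytic torsion is defined through zeta-regularized determinants by
$\tau_k(\db)^2=\prod_{q\ge1}(\det\Delta''_q)^{(-1)^{q+1}q}$. The Quillen norm on
$\lambda=(\det E^k)^{-1}$ is $\tau_k(\db)$ times the $L^2$-norm, so that
\begin{equation}\label{diff}
\frac{\im}{2\pi}\p\db\log\tau_k(\db)^2
=-c_1(\lambda,\|\bullet\|_Q)-c_1(E^k,\|\bullet\|_k).
\end{equation}
The higher direct images vanish, and $\pi$ is locally K\"ahler by the observation
after Theorem~\ref{bern}. Hence the following theorem applies.

\begin{thm}[\cite{BGS}]\label{bgs}
With Chern--Weil forms taken for the metrics induced by $\phi$,
$$-c_1(\lambda,\|\bullet\|_Q)=\Big\{\int_{\cX/M}
\operatorname{Td}(T_{\cX/M})\operatorname{ch}(L^k\otimes K_{\cX/M})\Big\}^{(1,1)}.$$
\end{thm}

\section{The asymptotics of the curvature of the direct image}

\subsection{The curvature of the $L^2$-metric}\label{sub:L2}

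Let $F$ be a Hermitian holomorphic vector bundle on $X$, with curvature
$R^F_{l\bar j}=[\n_l,\n_{\bar j}]$. The K\"ahler metric gives a parallel isometry
$\bar T^*\cong T$, so $\bar T^*\otimes F$ is again Hermitian holomorphic. For a
section $s$ of $F$, let $Ds$ be $\db s$ regarded as a section of this new bundle.
Then $D$ can be iterated, with no antisymmetrization, and
$$(Ds)_{\bar j}=\n_{\bar j}s,\qquad \square:=D^*D=-\n_l\n_{\bar l}\ge0 .$$
For an $F$-valued $(0,1)$-form $\alpha$ we have the usual Weitzenb\"ock formula
\begin{equation}\label{weitz}
\begin{split}
(\Delta''\alpha)_{\bar j}
&=-\n_{\bar j}\n_l\alpha_{\bar l}
-\n_l(\n_{\bar l}\alpha_{\bar j}-\n_{\bar j}\alpha_{\bar l})\\
&=(\square\alpha)_{\bar j}+[\n_l,\n_{\bar j}]\alpha_{\bar l}
=(\square\alpha)_{\bar j}+(R_{l\bar j}+R^F_{l\bar j})\alpha_{\bar l}.
\end{split}
\end{equation}

Put $N=L^k\otimes K_X$ and $W_p=(\bar T^*)^{\otimes p}\otimes T$ for $p\ge0$.
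Thus $\mu$ is a section of $W_1$. On each $W_{p+1}=\bar T^*\otimes W_p$ define an
endomorphism $S$, independent of $k$, by
$$(S\alpha)_{\bar j}=R^{W_p}_{l\bar j}\alpha_{\bar l}.$$

\begin{lemma}\label{ladder}
On $(0,1)$-forms with values in $W_p\otimes N$ we have $\Delta''=\square+k+S$.
On sections of $W_p\otimes N$ we have
\begin{equation}\label{comm}
D\square=(\square+k+S)D .
\end{equation}
\end{lemma}

\begin{proof}
Since $R^N_{l\bar j}=k\delta_{lj}-R_{l\bar j}$, the first claim is \eqref{weitz}
for $F=W_p\otimes N$. The second is then the identity
$\db\Delta''=\Delta''\db$.
\end{proof}

We can now evaluate the resolvent term of \eqref{curv}.

\begin{prop}\label{res}
Uniformly for $u\in H^0(X,N)$ with $\|u\|=1$,
\begin{equation*}
k\langle(k+\Delta')^{-1}i_\mu u,i_\mu u\rangle
=\int_X\Big(\frac{|\mu|^2}2-\frac{|D\mu|^2}{6k}-\frac{(S\mu,\mu)}{4k}\Big)|u|^2\,dV
+O(k^{-2}).
\end{equation*}
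\end{prop}

\begin{proof}
The curvature form of $L^k$ is $k\omega$, so the Bochner--Kodaira--Nakano
identity \cite[Chapter VII, \S1]{D} gives $\Delta'=\Delta''$ on $L^k$-valued
forms of total degree $n$. Contraction is a holomorphic isometry
$T\otimes K_X\cong\Lambda^{n-1}T^*$, under which $i_\mu u$ corresponds to the
$T\otimes N$-valued $(0,1)$-form $\mu\otimes u$. We must therefore compute
$k\langle\psi,\mu\otimes u\rangle$, where $\psi$ is the smooth section
$(k+\Delta'')^{-1}(\mu\otimes u)$ of $W_1\otimes N$.

By Lemma~\ref{ladder}, $(2k+\square)\psi=\mu\otimes u-S\psi$. Apply $D$ to this
equation $p$ times. From \eqref{comm} and $Du=0$ we get
\begin{equation}\label{eq}
\big((p+2)k+\square\big)D^p\psi=D^p\mu\otimes u-r_p,
\end{equation}
where $r_0=S\psi$ and $r_{p+1}=Dr_p+SD^{p+1}\psi$. By the Leibniz rule,
$r_p=\sum_{q\le p}C_{pq}D^q\psi$ for smooth bundle maps
$C_{pq}:W_{q+1}\to W_{p+1}$ independent of $k$ and $u$. Since $\square\ge0$,
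equation \eqref{eq} implies
$$k\|D^p\psi\|\le C_p\Big(1+\sum_{q\le p}\|D^q\psi\|\Big)$$
with a constant $C_p$ independent of $k$ and $u$. For large $k$ the term $q=p$
is absorbed on the left. Induction on $p$ gives
\begin{equation}\label{bound}
\|D^p\psi\|=O(k^{-1}),\qquad\|r_p\|=O(k^{-1}).
\end{equation}

Now pair \eqref{eq} with $\eta\otimes u$, where $\eta$ is any fixed smooth
section of $W_{p+1}$. Using $\square=D^*D$ and $Du=0$, we obtain
\begin{equation}\label{rec}
(p+2)k\,\langle D^p\psi,\eta\otimes u\rangle
=\int_X(D^p\mu,\eta)|u|^2\,dV
-\langle D^{p+1}\psi,D\eta\otimes u\rangle-\langle r_p,\eta\otimes u\rangle .
\end{equation}
The last two terms are $O(k^{-1})$ by \eqref{bound}. The choices
$(p,\eta)=(1,D\mu)$ and $(p,\eta)=(0,S^*\mu)$ thus give
\begin{align*}
\langle D\psi,D\mu\otimes u\rangle&=\frac1{3k}\int_X|D\mu|^2|u|^2\,dV+O(k^{-2}),\\
\langle S\psi,\mu\otimes u\rangle&=\frac1{2k}\int_X(S\mu,\mu)|u|^2\,dV+O(k^{-2}).
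\end{align*}
These are exactly the last two pairings in \eqref{rec} for $(p,\eta)=(0,\mu)$.
Substituting them there and dividing by $2$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The left-hand side of \eqref{exp} is $\frac1{2\pi}\tr\Theta_k$. Sum \eqref{curv}
over an orthonormal basis $\{u_j\}$ of $E^k_y$, which has $O(k^n)$ elements. By
Proposition~\ref{res},
$$\tr\Theta_k=\int_X\Big(kc+\frac{|\mu|^2}2-\frac{|D\mu|^2}{6k}
-\frac{(S\mu,\mu)}{4k}\Big)\sum_j|u_j|^2\,dV+O(k^{n-2}).$$
Inserting \eqref{berg} and \eqref{A} gives \eqref{exp}, with the bracket in its
last line in the form $-\frac16\|D\mu\|^2-\frac14\langle S\mu,\mu\rangle$.

As in \cite{WZ}, two integrations by parts convert this to the stated form.
Formula \eqref{weitz} for $F=T$, together with \eqref{sym}, yields
$$\|\db^*\mu\|^2=\langle\Delta''\mu,\mu\rangle
=\|D\mu\|^2+\|\mu\|^2_{Ric}+\langle S\mu,\mu\rangle .$$
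The operator $[\n_l,\n_{\bar l}]$ acts on $W_1\cong T\otimes T$ by the Ricci
tensor on each factor, and $\mu$ is symmetric. Hence
$$\|\n'\mu\|^2-\|D\mu\|^2=\langle[\n_l,\n_{\bar l}]\mu,\mu\rangle
=2\|\mu\|^2_{Ric}.$$
Using these two identities in turn,
\begin{align*}
-\tfrac16\|D\mu\|^2-\tfrac14\langle S\mu,\mu\rangle
&=\tfrac1{12}\|D\mu\|^2+\tfrac14\|\mu\|^2_{Ric}-\tfrac14\|\db^*\mu\|^2\\
&=\tfrac1{12}\|\mu\|^2_{Ric}+\tfrac1{12}\|\n'\mu\|^2-\tfrac14\|\db^*\mu\|^2 .
\qedhere
\end{align*}
\end{proof}

\begin{rem}
The proof used \eqref{bound} only for $p\le2$. For general $p$, formula
\eqref{rec} is a recursion of the kind asked for in \cite[Remark 3.7]{WZ}. Indeed
$\langle r_p,\eta\otimes u\rangle
=\sum_q\langle D^q\psi,C_{pq}^*\eta\otimes u\rangle$, so every pairing on the
right of \eqref{rec} has the same shape as the one on the left, and each
substitution gains a factor $k^{-1}$. This produces smooth functions
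$h_0,h_1,\dots$ on $X$ such that, for every $m$ and uniformly for $\|u\|=1$,
$$\langle\Theta_ku,u\rangle
=\int_X\Big(kc+\sum_{j<m}h_jk^{-j}\Big)|u|^2\,dV+O(k^{-m}).$$
Thus $k^{-1}\Theta_k$ is a Toeplitz operator, a fact proved in much greater
generality in \cite{MZ2}.
\end{rem}

\subsection{The curvature of the Quillen metric}

The following is a condensed version of the computation in
\cite[Section 3.2]{WZ}.

\begin{proof}[Proof of Theorem~\ref{quillen}]
Put $\omega_j=\omega^j/j!$, and let $\Omega$ be $\im$ times the curvature of
$T_{\cX/M}$. For an $(n+1,n+1)$-form $\gamma$ on $\cX$, let $I(\gamma)$ be the
coefficient of $\im\,dz\wedge d\bar z$ in $\int_{\cX/M}\gamma$ at $y$. Expanding
$\operatorname{Td}(T_{\cX/M})\operatorname{ch}(K_{\cX/M})$ to second order in
Theorem~\ref{bgs} gives
\begin{equation}\label{Q}
\begin{split}
&(2\pi)^{n+1}\im\,c_1(\lambda,\|\bullet\|_Q)(\zeta,\bar\zeta)
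=k^{n+1}I(\omega_{n+1})-\tfrac12k^nI(\tr\Omega\wedge\omega_n)\\
&\qquad+k^{n-1}\Big(\tfrac18I\big((\tr\Omega)^2\wedge\omega_{n-1}\big)
-\tfrac1{24}I\big(\tr(\Omega^2)\wedge\omega_{n-1}\big)\Big)+O(k^{n-2}).
\end{split}
\end{equation}

Center the coordinates $(w^a)=(z,v)$ at a point $x\in X$, with
$\phi_{i\bar j}(x)=\delta_{ij}$. After replacing $v^j$ by
$\phi_{a\bar j}(x)w^a+\frac12\phi_{ab\bar j}(x)w^aw^b$, we also have
$\phi_{z\bar j}=\phi_{ab\bar j}=0$ at $x$. At this point
$\omega=\im(c\,dz\wedge d\bar z+dv^l\wedge d\bar v^l)$, and the curvature of
$T_{\cX/M}$ has components $R_{i\bar ja\bar b}=-\phi_{i\bar ja\bar b}$.
Differentiating \eqref{cmu} at $x$, we find
\begin{equation}\label{mixed}
R_{i\bar jz\bar z}=-c_{i\bar j}-\mu^l_{\bar j}\overline{\mu^l_{\bar i}},\qquad
R_{i\bar jz\bar l}=\n_i\mu^j_{\bar l}.
\end{equation}
Their traces over $i=j$ are $-\Delta c-|\mu|^2$ and, by \eqref{sym},
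$-(\db^*\mu)^l$. In particular
$$I(\omega_{n+1})=\int_Xc\,dV,\qquad
I(\tr\Omega\wedge\omega_n)=\int_X(c\rho-|\mu|^2)\,dV .$$

For any matrix-valued form $\Phi=\im\,\Phi_{a\bar b}\,dw^a\wedge d\bar w^b$, the
diagonal shape of $\omega$ gives
$$I\big(\tr(\Phi^2)\wedge\omega_{n-1}\big)
=\int_X\tr\Big(2\Phi_{z\bar z}\Phi_{l\bar l}-2\Phi_{z\bar l}\Phi_{l\bar z}
+c\,(\Phi_{l\bar l}\Phi_{m\bar m}-\Phi_{l\bar m}\Phi_{m\bar l})\Big)dV .$$
Take $\Phi=\tr\Omega$ and $\Phi=\Omega$, and use \eqref{mixed}. By Stokes'
theorem and the contracted Bianchi identity, both $\rho\Delta c$ and
$R_{j\bar i}c_{i\bar j}$ have the same integral as $c\Delta\rho$. Therefore
\begin{align*}
I\big((\tr\Omega)^2\wedge\omega_{n-1}\big)
&=\int_X\big(c\,(\rho^2-|Ric|^2-2\Delta\rho)-2\rho|\mu|^2\big)dV-2\|\db^*\mu\|^2,\\
I\big(\tr(\Omega^2)\wedge\omega_{n-1}\big)
&=\int_Xc\,(|Ric|^2-|R|^2-2\Delta\rho)\,dV-2\|\mu\|^2_{Ric}-2\|\n'\mu\|^2 .
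\end{align*}
With these four values, \eqref{Q} becomes $(2\pi)^{n+1}$ times the right-hand
side of \eqref{exp}.
\end{proof}

\subsection{An application}

\begin{proof}[Proof of Corollary~\ref{torsion}]
Evaluate \eqref{diff} on $(\zeta,\bar\zeta)$. By Theorems~\ref{main} and
\ref{quillen}, the terms of order $k^{n+1}$, $k^n$ and $k^{n-1}$ on the right
cancel, and what remains is $O(k^{n-2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} B. Berndtsson, \emph{Curvature of vector bundles associated to
holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{B2} B. Berndtsson, \emph{Positivity of direct image bundles and
convexity on the space of K\"ahler metrics}, J. Differential Geom. \textbf{81}
(2009), 457--482.

\bibitem{B3} B. Berndtsson, \emph{Strict and non strict positivity of direct
image bundles}, Math. Z. \textbf{269} (2011), 1201--1218.

\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and
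holomorphic determinant bundles I, II, III}, Comm. Math. Phys. \textbf{115}
(1988), 49--78, 79--126, 301--351.

\bibitem{BV} J.-M. Bismut and E. Vasserot, \emph{The asymptotics of the
Ray--Singer analytic torsion associated with high powers of a positive line
bundle}, Comm. Math. Phys. \textbf{125} (1989), 355--367.

\bibitem{D} J.-P. Demailly, \emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem{EP} M. Engli\v s and J. Peetre, \emph{Covariant Cauchy--Riemann
operators and higher Laplacians on K\"ahler manifolds}, J. Reine Angew. Math.
\textbf{478} (1996), 17--56.

\bibitem{F} S. Finski, \emph{On the full asymptotics of analytic torsion},
J. Funct. Anal. \textbf{275} (2018), 3457--3503.

\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion
of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem{MM} X. Ma and G. Marinescu, \emph{Berezin--Toeplitz quantization on
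K\"ahler manifolds}, J. Reine Angew. Math. \textbf{662} (2012), 1--56.

\bibitem{MZ1} X. Ma and W. Zhang, \emph{Superconnection and family Bergman
kernels}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 41--44.

\bibitem{MZ2} X. Ma and W. Zhang, \emph{Superconnection and family Bergman
kernels}, Math. Ann. \textbf{386} (2023), 2207--2253.

\bibitem{PZ} J. Peetre and G. Zhang, \emph{Invariant Cauchy--Riemann operators
and relative discrete series of line bundles over the unit ball of
$\mathbb{C}^d$}, Michigan Math. J. \textbf{45} (1998), 387--397.

\bibitem{WZ} X. Wan and G. Zhang, \emph{The asymptotic of curvature of direct
image bundle associated with higher powers of a relatively ample line bundle},
arXiv:1712.05922.

\bibitem{WZ2} X. Wan and G. Zhang, \emph{The asymptotics of the $L^2$-curvature
and the second variation of analytic torsion on Teichm\"uller space},
arXiv:1804.00464.

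\bibitem{W} X. Wang, \emph{Canonical metrics on stable vector bundles},
Comm. Anal. Geom. \textbf{13} (2005), 253--285.

\end{thebibliography}

\end{document}
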